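\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Pp}{{\mathbb P}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\PSD}{{\mathcal X}^{d}}
\newcommand{\Pic}{\mathbf{P}}
\newcommand{\Tutte}{\mathbf{T}}
\newcommand{\numv}{\mathbf{v}}
\newcommand{\numc}{\mathbf{c}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{A direct computation of the homology of graph picture spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin proved that the space $\PSD(G)$ of pictures of a graph $G$ in
complex projective $d$-space is simply connected, and that its integral
homology is free, even, and enumerated by the Tutte polynomial of $G$.
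We give a short proof that uses no induction and no deletion or
contraction. The homology is read off from the single map that forgets
the lines of a picture. As a by-product, Martin's presentation of the
cohomology ring of an orchard turns out to hold for every graph.
\end{abstract}

\maketitle

\section{Introduction}

Spaces of points and lines with prescribed incidences are a natural
meeting place for combinatorics and topology. When the incidences are
prescribed by a graph, one obtains the \emph{picture spaces} introduced
by Martin in~\cite{M1}. A picture of a graph $G$ places each vertex at a
point of $\Pp^d=\Pp^d_{\Cc}$ and each edge along a line through its
endpoints. The space $\PSD(G)$ of all pictures is usually singular and
often reducible. Nevertheless, its homology has a simple description in
terms of the Tutte polynomial $\Tutte_G(x,y)$.

Write $\numv(G)$ and $\numc(G)$ for the numbers of vertices and connected
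components of~$G$, and put $[n]_q=1+q+\dots+q^{n-1}$. Our purpose is to
give a simpler proof of the main theorem of~\cite{M2}.

\begin{theorem}[Martin]\label{main}
For every graph $G$ and every integer $d\ge2$, the following hold.
\begin{enumerate}
\item $\PSD(G)$ is path-connected and has trivial fundamental group.
\item The integral homology of $\PSD(G)$ is free abelian and vanishes in
odd degrees.
\item The polynomial $P^d_G(q)=\sum_i q^i\rank H_{2i}(\PSD(G);\Zz)$ is
given by
\[
P^d_G(q)=([d]_q-1)^{\numv(G)-\numc(G)}\,[d+1]_q^{\numc(G)}\;
\Tutte_G\!\left(\frac{[2]_q\,[d]_q}{[d]_q-1},\,[d]_q\right).
\]
\end{enumerate}
\end{theorem}

The proof in~\cite{M2} is an induction. It places the picture spaces of
$G$, $G-e$ and $G/e$ in a homotopy pushout square with a fourth space,
computes the homology of that space by a result on fibrations
from~\cite{GR}, and extracts a recurrence from the Mayer--Vietoris
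sequence. Loops and isthmuses are then treated separately in order to
match the recurrence for $\Tutte_G$. The theorem is quoted and applied
in~\cite{EM,Walters}, but we know of no other proof. Develin, Martin and
Reiner~\cite{DMR} found a Tutte evaluation for the related photo space of
a matroid, as a count of points over a finite field.

We treat all the edges at once. The map that forgets the lines of a
picture has products of projective spaces as its fibers. Monomials in the
Pl\"ucker classes of the lines give a basis for the cohomology of every
fiber, and each monomial survives exactly over a diagonal of
$(\Pp^d)^{\numv(G)}$. The Leray spectral sequence therefore degenerates by
parity, and what remains is the expansion of $\Tutte_G$ as a sum over edge
sets. Simple connectivity is proved directly, by shrinking pictures to a
point.

Several ingredients have precedents. The description of the fibers and the
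shrinking of pictures both appear in~\cite{M2}, where shrinking is used
for path-connectivity alone. Lemma~\ref{key} below adapts the classical
Leray--Hirsch argument to a map whose fibers jump. Splittings of higher
direct images into sheaves supported on diagonals were used by
Totaro~\cite{Totaro} for configuration spaces, and by de~Cataldo and
Migliorini~\cite{dCM} for Douady spaces.

Section~\ref{prelim} fixes notation and states the textbook facts that we
need. Section~\ref{proof} proves Theorem~\ref{main}, using no result
of~\cite{M1,M2}. Section~\ref{ring}, which is not needed for that proof,
shows that the same computation determines the cohomology ring.

\section{Graphs and their Picture Spaces}\label{prelim}

\subsection{Graphs}

Throughout, $G=(V,E)$ is a finite graph, with loops and parallel edges
allowed. We write $e=vw$ when $e$ has endpoints $v$ and~$w$. For
$F\subset E$, let $\numc(F)$ count the components of $(V,F)$, including
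isolated vertices. The Tutte polynomial is~\cite{BO}
\[
\Tutte_G(x,y)=\sum_{F\subset E}
(x-1)^{\numc(F)-\numc(G)}\,(y-1)^{|F|-\numv(G)+\numc(F)}.
\]
Substituting $x=(a+b)/a$ and $y=a+1$ gives, term by term, the familiar
Fortuin--Kasteleyn form (see~\cite{Sokal}):
\begin{equation}\label{FK}
a^{\numv(G)-\numc(G)}\,b^{\numc(G)}\;
\Tutte_G\!\left(\frac{a+b}{a},\,a+1\right)
=\sum_{F\subset E}a^{|F|}\,b^{\numc(F)}.
\end{equation}

\subsection{Picture Spaces}

Let $\Gr\subset\Pp(\bigwedge^2\Cc^{d+1})$ be the Grassmannian of lines
in~$\Pp^d$, in its Pl\"ucker embedding.

\begin{defn}
The \emph{picture space} $X=\PSD(G)$ is the algebraic set of all
$\Pic\in(\Pp^d)^V\times\Gr^E$ such that the line $\Pic(e)$ contains the
points $\Pic(v)$ and $\Pic(w)$ for every edge $e=vw$. It carries the
classical topology.
\end{defn}

Put $B=(\Pp^d)^V$, and let $\pi\colon X\to B$ be the projection. Call an
edge $e=vw$ \emph{collapsed} at $p\in B$ if $p_v=p_w$; thus a loop is
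always collapsed. To each \emph{exponent vector}
$\alpha\in\{0,1,\dots,d-1\}^E$ we attach its size
$|\alpha|=\sum_e\alpha_e$, its support $\supp\alpha=\{e\mid\alpha_e>0\}$,
and the diagonal
\begin{equation}\label{diag}
\Delta_\alpha=\{p\in B\mid\text{every edge of $\supp\alpha$ is collapsed
at $p$}\}\ \cong\ (\Pp^d)^{\numc(\supp\alpha)}.
\end{equation}
Let $z_e\in H^2(X)$ be the pullback of the Pl\"ucker hyperplane class
under $\Pic\mapsto\Pic(e)$, and write $z^\alpha=\prod_e z_e^{\alpha_e}$.

\subsection{Tools from Topology}

All coefficients are in~$\Zz$. Projective algebraic sets are finite
polyhedra~\cite{Hironaka}, so their homology is finitely generated and
their singular and sheaf cohomology agree~\cite[\S III.1]{Bredon}. For a
closed set $\Delta\subset B$, let $\Zz_\Delta$ be the direct image on $B$
of the constant sheaf on~$\Delta$. It is the quotient of $\Zz_B$ with
stalks $\Zz$ on $\Delta$ and $0$ elsewhere, and
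$H^i(B;\Zz_\Delta)=H^i(\Delta)$. We use two standard theorems.

\smallskip
\emph{Van Kampen's theorem} \cite[Theorem~1.20]{Hatcher}. Suppose that a
space is covered by simply connected open sets that share a point and
have path-connected pairwise intersections. Then the space is
path-connected and simply connected.

\smallskip
\emph{Leray's theorem} (\cite[II.4.17]{Godement};
\cite[\S\S IV.4, IV.6]{Bredon}). For a continuous map $\pi\colon X\to B$
of compact Hausdorff spaces, let $R^j$ be the sheaf on $B$ associated to
$U\mapsto H^j(\pi^{-1}(U))$. Restriction identifies the stalk of $R^j$ at
$p$ with $H^j(\pi^{-1}(p))$, and there is a spectral sequence
$E_2^{i,j}=H^i(B;R^j)\Rightarrow H^{i+j}(X)$.

\section{Proof of the Main Theorem}\label{proof}

We first identify the sheaves $R^j$ for the projection $\pi$.

\begin{lemma}\label{key}
For every $j$, we have $R^j\cong\bigoplus_{2|\alpha|=j}\Zz_{\Delta_\alpha}$.
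In particular, $R^j=0$ for odd~$j$.
\end{lemma}

\begin{proof}
The fiber $\pi^{-1}(p)$ is the product, over the edges $e=vw$, of the
space of lines containing $p_v$ and~$p_w$. If $e$ is not collapsed at $p$,
this factor is a point. If $e$ is collapsed, it is the linear subspace
$\Pp(p_v\wedge\Cc^{d+1})\cong\Pp^{d-1}$ of Pl\"ucker space, whose
cohomology has basis $1,z_e,\dots,z_e^{d-1}$. Hence $z^\alpha$ restricts
to zero on $\pi^{-1}(p)$ when $p\notin\Delta_\alpha$, and by the K\"unneth
formula the $z^\alpha$ with $p\in\Delta_\alpha$ restrict to a basis of
$H^*(\pi^{-1}(p))$.

Each $z^\alpha$ defines a global section of $R^{2|\alpha|}$ whose germs
are these restrictions. The germs vanish off $\Delta_\alpha$, so the map
$\Zz_B\to R^{2|\alpha|}$ sending $1$ to $z^\alpha$ factors through
$\Zz_{\Delta_\alpha}$. The resulting map
$\bigoplus_{2|\alpha|=j}\Zz_{\Delta_\alpha}\to R^j$ takes a basis to a
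basis on every stalk, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Fix a point $o\in\Pp^d$. For each hyperplane $H$ missing $o$, let
$U_H\subset X$ be the open set of pictures with no vertex on~$H$. These
sets cover $X$, since any finite subset of $\Pp^d$ is missed by some
hyperplane. They all contain the simply connected space
$Y=\pi^{-1}(o,\dots,o)\cong(\Pp^{d-1})^E$.

Identify $\Pp^d\setminus H$ with $\Cc^d$, taking $o$ as the origin.
Recording each line by its direction, a one-dimensional subspace
$m_e\subset\Cc^d$, gives
\[
U_H=\{(p,m)\in(\Cc^d)^V\times(\Pp^{d-1})^E\mid
p_v-p_w\in m_e\text{ for all }e=vw\}.
\]
The maps $(p,m)\mapsto(tp,m)$, for $0\le t\le1$, deformation retract
$U_H$ onto $Y$, so $U_H$ is simply connected. If $(p,m)$ also lies in
$U_{H'}$, then only finitely many $t\in\Cc$ put some $tp_v$ on~$H'$, and
neither $0$ nor $1$ does. Moving $t$ from $1$ to $0$ around these values
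joins $(p,m)$ to $Y$ within $U_H\cap U_{H'}$. So $U_H\cap U_{H'}$ is
path-connected, and van Kampen's theorem applies.

\smallskip
(2) By Lemma~\ref{key}, the Leray spectral sequence of $\pi$ has
$E_2^{i,j}=\bigoplus_{2|\alpha|=j}H^i(\Delta_\alpha)$. By~\eqref{diag},
this group is free abelian, and it is zero unless $i$ and $j$ are both
even. Every differential raises $i+j$ by one, so all differentials vanish.
Extensions of free abelian groups split, and therefore
\begin{equation}\label{split}
H^n(X)\ \cong\ \bigoplus_\alpha H^{n-2|\alpha|}(\Delta_\alpha).
\end{equation}
This group is free, and zero for odd $n$. By universal coefficients,
$H_n(X)\cong H^n(X)$.

\smallskip
(3) Put $a=[d]_q-1=q+\dots+q^{d-1}$ and $b=[d+1]_q$. Taking ranks
in~\eqref{split} and grouping the vectors $\alpha$ by their support gives
\[
P^d_G(q)=\sum_\alpha q^{|\alpha|}\,b^{\numc(\supp\alpha)}
=\sum_{F\subset E}a^{|F|}\,b^{\numc(F)}.
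\]
Since $a+b=[2]_q[d]_q$ and $a+1=[d]_q$, the formula follows
from~\eqref{FK}.
\end{proof}

\begin{example}
Let $G$ consist of two vertices joined by three parallel edges, and let
$d=2$. Then $\Delta_0=\Pp^2\times\Pp^2$, while $\Delta_\alpha\cong\Pp^2$
for each of the seven nonzero vectors~$\alpha$. Thus
\[
P^2_G(q)=[3]_q^2+(3q+3q^2+q^3)\,[3]_q=1+5q+9q^2+9q^3+5q^4+q^5,
\]
in agreement with the value recorded in \cite[\S7]{M2}.
\end{example}

\section{The Cohomology Ring}\label{ring}

In \cite[\S7]{M2}, Martin finds the ring $H^*(X)$ when $G$ is an
\emph{orchard}, that is, a forest with loops attached. These are the
graphs for which $X$ is smooth. We show that his presentation needs no
such hypothesis. Let $x_v\in H^2(X)$ be the pullback of the hyperplane
class under $\Pic\mapsto\Pic(v)$, and put
$h_k(s,t)=s^k+s^{k-1}t+\dots+t^k$.

\begin{theorem}
For every graph $G$ and every $d\ge2$, the ring $H^*(\PSD(G))$ is the
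quotient $Q$ of $\Zz[x_v,z_e : v\in V,\ e\in E]$ by the ideal generated by
\[
x_v^{d+1},\qquad h_d(x_v,\,z_e-x_v),\qquad (x_v-x_w)(z_e-x_v-x_w),
\]
where $v$ runs over the vertices and $e=vw$ over the edges at~$v$.
\end{theorem}

\begin{proof}
The relations are verified as in~\cite{M2}. The first comes from~$\Pp^d$.
Let $S_e\subset X\times\Cc^{d+1}$ be the rank-$2$ bundle with fiber
$\Pic(e)$. For either endpoint $v$ of $e$, the Whitney formula gives
$c(S_e^*)=(1+x_v)(1+z_e-x_v)$. Comparing the two expressions for $c_2$
yields the third relation. The quotient $\Cc^{d+1}/S_e$ has rank $d-1$ and
Chern classes $h_k(x_v,z_e-x_v)$, which yields the second. So there is a
ring map $Q\to H^*(X)$.

The Leray spectral sequence is one of $H^*(B)$-modules
\cite[\S IV.6]{Bredon}. As $\Delta_\alpha$ is a retract of $B$, the
summand $H^*(\Delta_\alpha)$ of $E_2=E_\infty$ is generated over $H^*(B)$
by the section~$z^\alpha$. Hence the classes $z^\alpha$ generate $H^*(X)$
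over $H^*(B)$, and $Q\to H^*(X)$ is onto.

Put $u_e=z_e-x_v-x_w$ for $e=vw$. The second relation is monic of degree
$d$ in $u_e$ over $\Zz[x]=\Zz[x_v : v\in V]$, so the monomials $u^\alpha$,
for exponent vectors $\alpha$, span $Q$ over $\Zz[x]$. By the third
relation, $x_vu^\alpha=x_wu^\alpha$ whenever $v$ and $w$ lie in the same
component of $(V,\supp\alpha)$. The first relation now shows that $Q$ is
generated as an abelian group by $\sum_\alpha(d+1)^{\numc(\supp\alpha)}$
elements. By~\eqref{split}, $H^*(X)$ is free of exactly this rank, so the
surjection is an isomorphism.
\end{proof}

\section{Some Open Problems}

1. The decomposition~\eqref{split} looks like a count of cells. For which
graphs does $\PSD(G)$ actually admit a paving by affine spaces?

2. Martin \cite[\S5]{M2} expects the \emph{picture variety}, the closure
of the set of pictures with distinct vertices, to have free and even
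homology as well. Its fibers over $B$ need not be products of projective
spaces. Is there an analogue of Lemma~\ref{key} in that setting?

\end{document}
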